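\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Fisher-Rao distance between Dirichlet distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fisher-Rao distance between Dirichlet distributions with $n\geq 2$ parameters has no closed form. This function of $2n$ variables cannot be built from arbitrary analytic functions of fewer variables by composition, indefinite integration and the solution of algebraic ordinary differential equations. To define it by implicit equations, analytic functions of $2n-1$ variables are necessary and locally sufficient. The geodesic flow has no first integral rational in the momenta that is independent of the energy. The same holds for matrix Dirichlet and hyper-Dirichlet distributions. On the positive side, we give an elementary formula for the distance between Dirichlet distributions that is correct up to a universal factor, for all parameters and in all dimensions.
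\end{abstract}

\maketitle

\section{Introduction}

In 1945, Rao \cite{rao} proposed to compare two members of a parametric family of probability distributions by their geodesic distance in the Fisher information metric. This distance does not depend on the parametrization, and the metric is singled out by its invariance properties \cite{cencov}. Its drawback is that it is hard to compute. Beginning with Atkinson and Mitchell \cite{atkinson}, formulas have been sought one family at a time, and those that have been found are collected by Miyamoto, Meneghetti, Pinele and Costa in \cite{miyamoto}. For other families one integrates the geodesic equations numerically \cite{reverter,geomstats}, or uses bounds such as those discussed by Nielsen \cite{nielsen}.

The beta and Dirichlet distributions are among the most widely used families for which no formula is available. Le Brigant, Preston and Puechmorel \cite{lpp} showed that they form Hadamard manifolds, so that geodesics between given endpoints and Fr\'echet means are unique. They integrated the geodesic formed by the symmetric beta distributions, and pointed out the lack of a closed form for the others. The curvature has since been studied further \cite{qi,cortes}. To our knowledge, two basic questions on the distance have remained open: whether an exact formula exists, and what the order of magnitude of the distance is. General bounds do not answer the second one. The Hellinger distance, which gives a lower bound, is bounded, and the square root of the Jeffreys divergence, which gives an upper bound, can be exponentially too large.

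Here we answer both questions. The distance $\rho(x,y)$ is a function of $2n$ variables that satisfies an eikonal equation in $x$ and another one in $y$. We show that the partial derivatives of $\rho$ left undetermined by these two equations are algebraically independent (Theorem \ref{thm:indep}). From this we deduce that $\rho$ cannot be written, even locally, using analytic functions of fewer than $2n$ variables, indefinite integrals and solutions of algebraic ordinary differential equations (Theorem \ref{thm:explicit}). The functions allowed are arbitrary, so that the introduction of new special functions does not help, unless they have as many arguments as the distance itself. We also show that the geodesic flow has no nontrivial rational first integral (Corollary \ref{cor:integrals}), and that a definition of $\rho$ by implicit equations requires functions of $2n-1$ variables (Theorem \ref{thm:implicit}). Both numbers of variables are optimal. We then give an elementary expression, computable in $O(n\log n)$ operations, whose ratio to $\rho$ lies between two positive constants that depend neither on the parameters nor on $n$ (Theorem \ref{thm:estimate}).

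The negative results draw on several earlier ideas. Klingenberg and Takens \cite{klingenberg} showed that the jets of a geodesic flow can be varied freely by perturbing the metric, and Kruglikov and Matveev \cite{kruglikov} that a generic metric has no nontrivial polynomial integral; see also \cite{clarke}. Such statements do not apply to a given metric. Our starting point is that, by H\"older's theorem on the gamma function \cite{holder}, the Dirichlet metric is algebraically generic in a family of metrics depending on $n+1$ functions of one variable. We then prove that this small family contains enough perturbations. This step uses the monodromy of a Jacobi equation, as in the work of Ziglin \cite{ziglin}. The use of differential equations to rule out superpositions goes back to Ostrowski's work \cite{ostrowski} related to Hilbert's thirteenth problem.

Section \ref{sec:dirichlet} recalls the metric and fixes notation. In Section \ref{sec:general} we prove the negative results for a class of metrics that also contains those of the matrix Dirichlet and hyper-Dirichlet families. Section \ref{sec:estimate}, which can be read independently, establishes the approximate formula. Section \ref{sec:beta} specializes the results to beta distributions.

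\section{The distance on the manifold of Dirichlet distributions}\label{sec:dirichlet}

Let $n\ge2$. The Dirichlet distribution with parameter $x\in M=(0,\infty)^n$ has density proportional to $q_1^{x_1-1}\cdots q_n^{x_n-1}$ on the probability simplex. Its normalizing constant is $\Gamma(x_1)\cdots\Gamma(x_n)/\Gamma(t)$, where $t=x_1+\dots+x_n$. As for any exponential family, the Fisher-Rao metric is the Hessian of the logarithm of this constant:
\begin{equation}\label{dirichlet}
g=\psi'(x_1)\,dx_1^2+\dots+\psi'(x_n)\,dx_n^2-\psi'(t)\,dt^2,\qquad \psi=\Gamma'/\Gamma .
\end{equation}
We denote its geodesic distance by $\rho$. By \cite{lpp}, $(M,g)$ is complete and has negative sectional curvature. Its exponential maps are therefore analytic diffeomorphisms, and $\rho^2$ is real analytic on $M\times M$.

Away from the diagonal, $\rho$ satisfies the eikonal equations
\begin{equation}\label{eikonal}
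\sum_{i,j}g^{ij}(x)\,\partial_{x_i}\rho\,\partial_{x_j}\rho=1,\qquad
\sum_{i,j}g^{ij}(y)\,\partial_{y_i}\rho\,\partial_{y_j}\rho=1 .
\end{equation}
They can be solved for $\partial_{x_n}\rho$ and $\partial_{y_n}\rho$. We call the remaining $2n-2$ variables
\[
x_1,\dots,x_{n-1},\,y_1,\dots,y_{n-1}
\]
the \emph{free variables}. The \emph{free derivatives} of $\rho$ are its partial derivatives $\partial^\alpha\rho$ of all orders $|\alpha|\geq0$ with respect to the free variables. In particular, $\rho$ itself is one of them.

\section{A general class of metrics without closed form}\label{sec:general}

\subsection{The metrics}

In this section, $M$ is any connected open subset of $\R^n$, $n\ge 2$, with a Riemannian metric of the form
\begin{equation}\label{ridge}
g_a=\sum_{j=1}^m a_j(\ell_j(x))\,d\ell_j^2 ,
\end{equation}
where the $\ell_j$ are nonzero, pairwise non-proportional linear forms that span $(\R^n)^*$. We make two assumptions.
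\begin{itemize}
\item[(A1)] The space $(\R^n)^*$ is not the direct sum of two nonzero subspaces whose union contains all the $\ell_j$.
\item[(A2)] Each $a_j$ is real analytic, and $a_j,a_j',a_j'',\dots$ are algebraically independent over $\C$.
\end{itemize}
When (A1) fails, the metric is locally a product. By Lemma \ref{lem:holder} of the appendix, (A2) holds for nonzero multiples of $\psi'$ and of finite sums of translates of $\psi'$. To check (A1), note that if one of the forms is the sum of several other, linearly independent ones, then all of these belong to the same summand of any such decomposition.

It follows that \eqref{dirichlet} satisfies both assumptions, with the forms $x_1,\dots,x_n,t$. So does the metric of the $p\times p$ matrix Dirichlet distributions \cite{olkin}, obtained by replacing $\psi'(s)$ with $\sum_{i=0}^{p-1}\psi'(s-i/2)$. A third example is the hyper-Dirichlet family of a decomposable graph \cite{dawid}. There the forms are the entries of the marginal tables of the cliques and separators, together with the common total of these tables, and each $a_j$ is a nonzero integer multiple of $\psi'$.

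We choose linear coordinates in which $x_n$ is a multiple of one of the $\ell_j$, and define the free derivatives of the distance $\rho=\rho_a$ as above. Let $U\subset M$ be a connected open set such that $\rho^2$ is analytic on $U\times U$. Any small ball will do, and for Dirichlet distributions we take $U=M$. Let $\mathcal O$ be an arbitrary open ball in $U\times U$ that does not meet the diagonal, and let $E$ be the field of fractions of the complex-valued real analytic functions on $\mathcal O$. Finally, let
\[
K=\C\big(a_j^{(r)}(\ell_j(x)),\ a_j^{(r)}(\ell_j(y))\ :\ 1\le j\le m,\ r\geq0\big)\subset E .
\]

Although the $\ell_j$ are linearly dependent, the coefficients of the metric are unrelated.

\begin{lemma}\label{lem:jets}
The functions $a_j^{(r)}\circ\ell_j$, $1\le j\le m$, $r\geq 0$, are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Let $F_j$ be the field generated over $\C$ by the $a_i^{(r)}\circ\ell_i$ with $2\le i\le j$. By symmetry, it suffices to show that the functions $f_r=a_1^{(r)}\circ\ell_1$ are independent over $F_m$. They are independent over $F_1=\C$ by (A2). Suppose that they are independent over $F_{j-1}$ but not over $F_j$. Choose a constant vector field $X$ with $\ell_1(X)=1$ and $\ell_j(X)=0$, so that $f_r=X^rf_0$. The $f_r$ are dependent over a field $F'=F_{j-1}(z_1,\dots,z_p)$ with $Xz_l=0$, and $F'$ is stable under $X$. Take a relation over $F'$ of least order, and of least degree for that order. Differentiating it repeatedly along $X$ shows that all the $f_r$ lie in a finitely generated extension of $F'$, hence of $F_{j-1}$. This is a contradiction.
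\end{proof}

\subsection{Transfer of identities}

For any other $m$-tuple $b=(b_1,\dots,b_m)$ of functions of one variable, we define $g_b$ by \eqref{ridge}, and write $\rho_b$ for its distance on a domain where it is Riemannian. Let $P$ be a complex polynomial in indeterminates that stand for the numbers $b_j^{(r)}(\ell_j(x))$ and $b_j^{(r)}(\ell_j(y))$, and in indeterminates $Z_\alpha$ that stand for the free derivatives $\partial^\alpha\rho_b(x,y)$. We denote its value by $P[b](x,y)$.

\begin{proposition}\label{prop:transfer}
Suppose that $P$ is invariant under $Z\mapsto -Z$ and that $P[a]=0$ on $\mathcal O$. Let $b$ be analytic, and let $U'$ be a connected open set on which $g_b$ is Riemannian and such that $\rho_b^2$ is analytic on $U'\times U'$. Then $P[b](x,y)=0$ for all distinct $x,y\in U'$.
\end{proposition}

\begin{proof}
Each $\partial^\alpha\rho_b$ is the product of $\rho_b$ and a polynomial in $\rho_b^{-2}$ and the derivatives of $\rho_b^2$. As $P$ is even, for large $N$ the function $Q[b]=\rho_b^{2N}P[b]$ is a polynomial in the derivatives of $\rho_b^2$ and of the $b_j$. It is therefore analytic across the diagonal. In particular $Q[a]=0$ on $U\times U$.

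The Taylor coefficients of $\exp_x$ at the origin, and those of its inverse, are universal polynomials in the Christoffel symbols and their derivatives at $x$. Hence the Taylor coefficients of $y\mapsto Q[b](x,y)$ at $y=x$ are polynomials in the $b_j^{(r)}(\ell_j(x))$ and $1/\det g_b(x)$, and these polynomials do not depend on $b$. They vanish for $b=a$ and all $x\in U$. By Lemma \ref{lem:jets}, they vanish as rational functions of the $b_j^{(r)}(\ell_j(x))$. Thus $Q[b]=0$ near the diagonal, and so on $U'\times U'$.
\end{proof}

\subsection{A model metric}

We may now test a supposed identity on any convenient metric of the family. We construct one that has a straight geodesic with explicit Jacobi equations. For $k\in\C^m$, let $G(k)$ be the symmetric matrix of the quadratic form $\sum_jk_j\ell_j^2$. We regard its adjugate and its inverse as bilinear forms on covectors. Multiplying the $\ell_j$ by nonzero real constants, and adjusting the $a_j$ accordingly, affects neither the assumptions nor the field $K$.

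\begin{lemma}\label{lem:model}
After such a rescaling, there exist $v\in\R^n$, $r\in\R^m$ and $c\in(0,\infty)^m$ such that $A=G(c)$ and $B=G(r)$ have the following properties:
\begin{itemize}
\item[(i)] $Bv=0$, $\ell_j(v)=1$ for all $j$, and $A^{-1}(\ell_1,\ell_2)\neq0$;
\item[(ii)] $A^{-1}B$ has $n-1$ distinct nonzero real eigenvalues $\beta_1,\dots,\beta_{n-1}$, and the form $\omega=\ell_2-\ell_1$ vanishes on none of the corresponding eigenvectors $e_1,\dots,e_{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall why $\Psi=\det G$ is irreducible (see also \cite{choe}). By the Cauchy-Binet formula, its monomials are the products $\prod_{j\in I}k_j$ for which $(\ell_j)_{j\in I}$ is a basis. In a nontrivial factorization, the two factors would be homogeneous, of degrees $n_1+n_2=n$, and would depend on complementary sets of variables $I_1,I_2$. Every basis would have $n_i$ elements in $I_i$. The forms indexed by $I_i$ would then span a space of dimension $n_i$, contrary to (A1).

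The polynomials $\partial_j\Psi=\adj G(\ell_j,\ell_j)$ are nonzero and of degree $n-1$, so their product is not divisible by $\Psi$. Since $\Psi$ has degree one in $k_1$, real points are Zariski dense in $\{\Psi=0\}$. Choose a real zero $r$ of $\Psi$ at which no $\partial_j\Psi$ vanishes. Then $B$ has a one-dimensional kernel $\R v$, and $\adj B$ is a nonzero multiple of $v\otimes v$. Hence $\ell_j(v)\ne0$, and we rescale the forms and the $r_j$, keeping $B$ fixed, so that $\ell_j(v)=1$.

The polynomial $\Psi_\omega=\adj G(\omega,\omega)$ has degree $n-1$ and is positive on $(0,\infty)^m$. Thus $Y=\{\Psi=\Psi_\omega=0\}$ has dimension at most $m-2$, and the points $(r-k)/\beta$ with $k\in Y$ and $\beta\neq0$ lie in a hypersurface. Choose $c\in(0,\infty)^m$ outside this hypersurface and outside the zero set of $\adj G(\ell_1,\ell_2)$, a polynomial that does not vanish at $r$. This gives (i). Since $A$ is positive-definite, $A^{-1}B$ is diagonalizable over $\R$. If $\beta\neq0$ is an eigenvalue, then $\Psi(r-\beta c)=0$, and so $\adj(B-\beta A)(\omega,\omega)\ne0$. This means that the kernel of $B-\beta A$ is a line on which $\omega$ is nonzero, which proves (ii).
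\end{proof}

The model metric is given by $b_j^0(s)=c_j+r_js^2$. It is Riemannian near the origin. For any $b$, the geodesic equation of $g_b$ reads
\begin{equation}\label{geodesic}
g_b(\ddot\gamma,\cdot)+\frac12\sum_{j=1}^m b_j'(\ell_j(\gamma))\,\ell_j(\dot\gamma)^2\,\ell_j=0 .
\end{equation}
Since $\sum_j r_j\ell_j=Bv=0$, the line $\gamma(s)=sv$ is a geodesic of the model. Linearizing \eqref{geodesic} along it gives the Jacobi equation $(A+s^2B)J''+2sBJ'+BJ=0$. Therefore $J=\tau_0v+\sum_i\tau_ie_i$, where $\tau_0$ is affine and
\begin{equation}\label{legendre}
(1+\beta_is^2)\,\tau_i''+2\beta_is\,\tau_i'+\beta_i\tau_i=0,\qquad i=1,\dots,n-1 .
\end{equation}

Fix a small $\varepsilon>0$ and set $x^0=-\varepsilon v$, $y^0=\varepsilon v$. A variation of the free variables at $(x^0,y^0)$ determines a Jacobi field $J$ through its values at $\pm\varepsilon$. For $|u|<\varepsilon$, let $\lambda(u)\in(\R^{2n-2})^*$ be the linear form that sends this variation to $\omega(J(u))$.

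\begin{proposition}\label{prop:dense}
No nonzero polynomial vanishes at all the points $\lambda(u)$, $|u|<\varepsilon/2$.
\end{proposition}

\begin{proof}
The hyperplane $x_n=0$ is transverse to $v$, and $\varepsilon$ is small. Hence the variations of the free variables correspond bijectively to the solutions $(\tau_1,\dots,\tau_{n-1})$ of \eqref{legendre}. Let $T_i(s)\in\R^2\setminus\{0\}$ be the vector formed by a basis of solutions of the $i$th equation. Since $\omega(v)=0$ and $\omega(e_i)\ne0$, the curve $\lambda$ is the image of $T=(T_1,\dots,T_{n-1})$ under a linear isomorphism.

The substitution $z=\sqrt{-\beta_i}\,s$ turns the $i$th equation into the Legendre equation
\[
(1-z^2)\tau''-2z\tau'-\tau=0 .
\]
Both exponents at $z=\pm1$ are zero. The local monodromy at each of these points is therefore a nontrivial unipotent matrix, whose fixed vectors are the solutions holomorphic there. A common fixed vector would be an entire solution. As infinity is a regular singular point, it would be a polynomial, and its degree $N$ would satisfy $N(N+1)=-1$. The two unipotent matrices thus have distinct fixed lines, and generate a Zariski dense subgroup of $SL_2(\C)$.

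The $\beta_i$ are distinct, so the equations \eqref{legendre} have pairwise disjoint sets of singular points in $\C$. The monodromy group of the whole system is then the product of the individual groups, and it is Zariski dense in $SL_2(\C)^{n-1}$. By analytic continuation, a polynomial that vanishes along $T$ vanishes on the orbit of $T(0)$ under $SL_2(\C)^{n-1}$. This orbit is $(\C^2\setminus\{0\})^{n-1}$.
\end{proof}

\subsection{Algebraic independence}

All the negative results rest on the following theorem.

\begin{theorem}\label{thm:indep}
Under (A1) and (A2), the free derivatives of $\rho$ are algebraically independent over $K$.
\end{theorem}

\begin{proof}
Suppose that $P[a]=0$ on $\mathcal O$ for some nonzero $P$. Replacing $P(Z)$ by $P(Z)P(-Z)$, we may assume that it is even. Let $k_0$ bound the orders of all the derivatives that occur in $P$.

\emph{Step 1: metrics near the model.} Let $\mathcal W$ be a small open neighborhood of $b^0$ in the space of smooth $m$-tuples on $[-1,1]$, for the $C^{k_0+3}$ topology. By the implicit function theorem, there is a fixed ball around the origin, containing $x^0$ and $y^0$ since $\varepsilon$ is small, in which any two points are joined by a unique minimizing geodesic of $g_b$ for each $b\in\mathcal W$. This geodesic depends smoothly on its endpoints, and analytically if $b$ is analytic. Its position and velocity, and their derivatives of order at most $k_0$ with respect to the endpoints, depend continuously on $b$. Its position is also Lipschitz in $b$ for the $C^2$ norm. Proposition \ref{prop:transfer} and approximation by polynomials give
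\begin{equation}\label{vanish}
P[b](x^0,y^0)=0\qquad\text{for all } b\in\mathcal W .
\end{equation}

For $(x,y)$ near $(x^0,y^0)$, let $\gamma$ be the unit speed geodesic of $g_b$ from $x$ to $y$. We may assume that $\ell_1(\dot\gamma)>0$, $\ell_2(\dot\gamma)>0$ and $g_b^{-1}(\ell_1,\ell_2)\neq0$ along $\gamma$. For $|u|<\varepsilon/2$, consider the point where $\gamma$ crosses the hyperplane $\ell_1=u$, and let
\[
w_b(u;x,y)=\ell_1(\dot\gamma),\qquad z_b(u;x,y)=\ell_2(\gamma)
\]
at that point. Let $\lambda_b(u)$ be the differential of $z_b(u;\cdot)$ with respect to the free variables at $(x^0,y^0)$. For the model, a Jacobi field $J$ shifts the parameter $s$ of the crossing by $-\ell_1(J(u))$, and hence changes $z_b$ by $\omega(J(u))$. Thus $\lambda_{b^0}=\lambda$. By Proposition \ref{prop:dense}, there is a finite set $\mathcal S\subset(-\varepsilon/2,\varepsilon/2)$ such that no nonzero polynomial of degree at most $k_0$ vanishes on $\lambda(\mathcal S)$. We shrink $\mathcal W$ so that $\lambda_b(\mathcal S)$ has the same property for all $b\in \mathcal W$.

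Now replace $P$ by a nonzero polynomial in the same indeterminates that satisfies \eqref{vanish} and has the least possible degree in $Z$. This degree is positive, because the derivatives of the $b_j$ at $\pm\varepsilon$ can be varied independently. Let $k\le k_0$ be the largest order $|\alpha|$ of a variable $Z_\alpha$ occurring in $P$, and set
\[
P_\alpha(b)=\frac{\partial P}{\partial Z_\alpha}[b](x^0,y^0),\qquad \sigma_b(\xi)=\sum_{|\alpha|=k}P_\alpha(b)\,\xi^\alpha .
\]
We will show that $\sigma_b=0$ for all $b\in\mathcal W$. Some nonzero $\partial P/\partial Z_\alpha$ then satisfies \eqref{vanish}, which contradicts the choice of $P$.

\emph{Step 2: variation of $b_1$.} Vary $b_1$ in the direction of a smooth function $f$ supported in $(-\varepsilon/2,\varepsilon/2)$. Since $\gamma$ is a geodesic, the first variation of $\rho_b(x,y)$ is
\[
\frac12\int f(\ell_1(\gamma))\,\ell_1(\dot\gamma)^2\,ds=\frac12\int f(u)\,w_b(u;x,y)\,du .
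\]
The derivatives of $b_1$ at $\pm\varepsilon$ do not change. As $f$ is arbitrary, differentiating \eqref{vanish} gives $\sum_\alpha P_\alpha(b)\,\partial^\alpha w_b(u;x^0,y^0)=0$ for $|u|<\varepsilon/2$. We differentiate this $q=k_0+4$ times with respect to $u$:
\begin{equation}\label{variation}
\sum_{|\alpha|\le k}P_\alpha(b)\,\partial^\alpha\partial_u^qw_b(u;x^0,y^0)=0,\qquad b\in\mathcal W .
\end{equation}

\emph{Step 3: variation of $b_2$.} Along $\gamma$ we have $\partial_u=\ell_1(\dot\gamma)^{-1}d/ds$, and by \eqref{geodesic}
\[
\ell_1(\ddot\gamma)=-\frac12\sum_j g_b^{-1}(\ell_1,\ell_j)\,b_j'(\ell_j(\gamma))\,\ell_j(\dot\gamma)^2 .
\]
Using \eqref{geodesic} repeatedly to eliminate $\ddot\gamma$, we obtain
\[
\partial_u^qw_b=\kappa_b\,b_2^{(q)}(z_b)+R,\qquad
\kappa_b=-\frac12\,g_b^{-1}(\ell_1,\ell_2)\,\frac{\ell_2(\dot\gamma)^{q+1}}{\ell_1(\dot\gamma)^{q}}\neq0 ,
\]
where $R$ is a smooth function of $\dot\gamma$ and of the $b_j^{(r)}(\ell_j(\gamma))$ with $r\le q$ and $(j,r)\neq(2,q)$, all taken at the crossing. Hence \eqref{variation} has the form
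\begin{equation}\label{top}
\kappa_b\,\sigma_b(\lambda_b(u))\,b_2^{(q+k)}(z_b)+\widetilde R(b)=0 .
\end{equation}
Here, when the other $b_j$ are fixed, $\widetilde R(b)$ and the coefficient $\kappa_b\,\sigma_b(\lambda_b(u))$ are continuous functions of $b_2$ for the $C^{q+k-1}$ topology, because $q+k-1\geq k_0+3$.

Fix $b\in\mathcal W$ and $u\in\mathcal S$, and write $z^*=z_b(u;x^0,y^0)$. Choose a smooth compactly supported function $\chi$ with $\chi^{(q+k)}=1$ near $0$, and add
\[
\chi_h(s)=h^{q+k}\chi\big((s-z^*)/h\big)
\]
to $b_2$. As $h\to0$, we have $\chi_h\to0$ in $C^{q+k-1}$, so the perturbed tuple belongs to $\mathcal W$. Since $\|\chi_h\|_{C^2}=O(h^2)$, the new crossing value is $z^*+O(h^2)$, and $\chi_h^{(q+k)}=1$ there for small $h$. We write \eqref{top} for the perturbed tuple, let $h\to0$, and subtract \eqref{top} for $b$. This leaves $\kappa_b\,\sigma_b(\lambda_b(u))=0$. Thus $\sigma_b$ vanishes on $\lambda_b(\mathcal S)$, and so $\sigma_b=0$.
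\end{proof}

\subsection{Explicit formulas}

We adopt a generous notion of closed form. Call a subfield of $E$ \emph{admissible} if it can be reached from $K$ by finitely many steps of the following kind. Given the current field $F$, choose a nonzero vector field $X$ on $\mathcal O$ with coefficients in $F$, and functions $z_1,\dots,z_p\in E$ such that
\begin{equation}\label{step}
Xz_l\in F(z_1,\dots,z_p),\qquad l=1,\dots,p .
\end{equation}
Then adjoin the $z_l$ and all their partial derivatives to $F$. In one such step we can adjoin
\begin{itemize}
\item any analytic function of $x$ alone or of $y$ alone, and in particular the coordinates;
\item $\Phi(u_1,\dots,u_r)$, where $r<2n$, $u_i\in F$ and $\Phi$ is any analytic function, since the linear equations $Xu_1=\dots=Xu_r=0$ have a nonzero solution $X$ over $F$;
\item any function that is algebraic over $F$;
\item a primitive of an element of $F$ with respect to one coordinate, or more generally any solution of an algebraic ordinary differential equation over $F$ in one coordinate, the others being parameters.
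\end{itemize}
Limits and infinite series have to be left out, since $\rho$ is locally the sum of its Taylor series.

We will use K\"ahler differentials \cite[Chapter 16]{eisenbud}. For a subfield $F\subset E$, let $\delta:E\to\Omega_F$ be the universal derivation into an $E$-vector space that vanishes on $F$. Elements of $E$ are algebraically independent over $F$ if and only if their differentials are linearly independent. For $F\subset F'\subset E$, the space $\Omega_{F'}$ is the quotient of $\Omega_F$ by the span $E\,\delta F'$.

Suppose that $F$ contains $K$ and is stable under the $2n$ partial derivatives $\partial_i$. These act on $\Omega_F$ by $\nabla_i(f\,\delta h)=\partial_if\,\delta h+f\,\delta\partial_ih$. For a vector field $X=\sum X^i\partial_i$ with coefficients in $E$, we set $\nabla_X=\sum X^i\nabla_i$. Let $\mathcal A_k\subset\Omega_F$ be spanned by the differentials of all the partial derivatives of $\rho$ of order at most $k$, and let $\mathcal A=\bigcup_k\mathcal A_k$. The \emph{order} of a nonzero $\eta\in\mathcal A$ is the least $k$ such that $\eta\in\mathcal A_k$. Finally, consider the vector fields
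\[
V=\grad_x\rho,\qquad W=\grad_y\rho ,
\]
whose flows slide $x$ and $y$ along the geodesic that joins them.

\begin{lemma}\label{lem:order}
If the free derivatives of $\rho$ are algebraically independent over $F$, then their differentials form a basis of $\mathcal A$. Moreover, if $X\notin EV+EW$, then $\nabla_X$ raises the order of every nonzero element of $\mathcal A$ by exactly one.
\end{lemma}

\begin{proof}
Sending $\xi^\alpha$ to the class of $\delta\partial^\alpha\rho$ defines a graded linear surjection
\[
E[\xi_1,\dots,\xi_{2n}]\longrightarrow\bigoplus_{k\ge0}\mathcal A_k/\mathcal A_{k-1},
\]
under which multiplication by $X(\xi)=\sum X^i\xi_i$ corresponds to $\nabla_X$. Applying $\delta$ to \eqref{eikonal} gives $\nabla_V\delta\rho=\nabla_W\delta\rho=0$, so the kernel contains the ideal $(V(\xi),W(\xi))$. The quotient by this ideal is a polynomial ring in $2n-2$ variables. The dimension of its part of degree at most $k$ is the number of free derivatives of order at most $k$, and by assumption $\dim\mathcal A_k$ is at least this number. The first claim follows, and the kernel is exactly the ideal. The second claim holds because the quotient has no zero divisors.
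\end{proof}

\begin{theorem}\label{thm:explicit}
Under (A1) and (A2), the free derivatives of $\rho$ are algebraically independent over every admissible field. In particular, $\rho$ belongs to no admissible field, and on no open subset of $U\times U$ is it a finite superposition of analytic functions of fewer than $2n$ variables.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:indep}, it suffices to show that independence over $F$ survives a step \eqref{step}. First, $X\notin EV+EW$. Indeed, suppose that $X=fV+f'W$ with, say, $f\neq0$. Then $fV$, the $x$-component of $X$, has coefficients in $F$, and $f^2=g(fV,fV)\in F$. The coefficients of $V$, and hence $\partial_{x_1}\rho$, would be algebraic over $F$, which is not the case.

A relation among the free derivatives over the new field has its coefficients in
\[
F'=F(\partial^\alpha z_l:\ |\alpha|\le k,\ 1\le l\le p)
\]
for some $k$, where $\alpha$ now involves all $2n$ variables. The field $F'$ is stable under $X$, because $X\partial^\alpha z_l=\partial^\alpha Xz_l+[X,\partial^\alpha]z_l$ and the commutator has order at most $|\alpha|$ and coefficients in $F$. Since $X$ has coefficients in $F$, we have $\nabla_X\delta h=\delta(Xh)$. Thus $E\,\delta F'$ is a finite-dimensional subspace of $\Omega_F$ that is stable under $\nabla_X$. The relation means that it contains some nonzero $\eta\in\mathcal A$. But by Lemma \ref{lem:order}, the elements $\eta,\nabla_X\eta,\nabla_X^2\eta,\dots$ have distinct orders, and so are linearly independent.
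\end{proof}

\begin{corollary}\label{cor:integrals}
Let $I(x,p)$ be a rational function of the momentum $p$, whose coefficients are analytic in $x$ on a connected open subset of $M$, and whose denominator does not vanish identically on the unit cotangent bundle. If $I$ is constant along unit speed geodesics, then it is constant on that bundle.
\end{corollary}

\begin{proof}
Take $U$ small and $\mathcal O\subset U\times U$ so that the geodesics involved stay in the given open set. Then $I(x,-\partial_x\rho)=I(y,\partial_y\rho)$. Let $F$ be an admissible field containing the coefficients of both sides. The product of the unit quadrics at $x$ and at $y$ is an irreducible variety of dimension $2n-2$ over $F$. By Theorem \ref{thm:explicit}, $(-\partial_x\rho,\partial_y\rho)$ is a generic point of this variety. Hence $I(x,p)=I(y,p')$ for all $(x,y)\in\mathcal O$ and all unit covectors $p,p'$ at which both sides are defined. The result follows by analytic continuation.
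\end{proof}

\subsection{Implicit formulas}

For an integrable geodesic flow, the distance is usually obtained only after solving for the constants of motion. We therefore say that $\rho$ has an \emph{implicit formula of arity $r\geq 2$} on $\mathcal O$ if it is a component of an analytic solution $z(x,y)\in\C^N$ of a system of $N$ equations in $(x,y,z)$, with invertible Jacobian with respect to $z$, in which each equation is a finite superposition of analytic functions of at most $r$ variables. After introducing new unknowns for the intermediate values, such a system takes the form
\begin{equation}\label{system}
u_{l,0}=\Phi_l(u_{l,1},\dots,u_{l,r}),\qquad l=1,\dots,N,
\end{equation}
where each $u_{l,i}$ is a coordinate or an unknown, and the Jacobian is still invertible.

\begin{theorem}\label{thm:implicit}
Under (A1) and (A2), $\rho$ has no implicit formula of arity $2n-2$ on any ball $\mathcal O$.
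\end{theorem}

\begin{proof}
Let $F=K(x,y)$, which is admissible. Let $L$ be the field generated over $F$ by $\rho$ and all its derivatives, and let $C=\{f\in E: Vf=Wf=0\}$.

\emph{Step 1: $L\cap C=\C$.} An element $f$ of $L\cap C$ extends to $U\times U$ minus the diagonal, as a quotient of two polynomials in the generators of $L$, and it is still annihilated by $V$ and $W$. Let $y$ be the point at distance $s>0$ from $x$ on the geodesic with unit initial momentum $p$. The numerator and the denominator of $f$ become Laurent series in $s$, with coefficients that are polynomial in $p$ and analytic in $x$. Since $Wf=0$, their quotient does not depend on $s$, so it equals the quotient of the leading coefficients. Since $Vf=0$, it is a first integral. By Corollary \ref{cor:integrals}, $f$ is constant.

\emph{Step 2: the free derivatives are independent over $F(C)$.} We use the linear disjointness of constants, as in \cite[Chapter II]{kolchin}. Elements of $C$ that are linearly independent over $\C$ remain so over $L$. Indeed, take a shortest relation with one coefficient equal to $1$. The field $L$ is stable under $V$ and $W$, and applying them to the relation shows that all its coefficients lie in $L\cap C=\C$. Now a relation over $F(C)$ among the free derivatives can be written $\sum c_iP_i=0$, where the $c_i\in C$ are linearly independent over $\C$ and the $P_i$ are polynomials over $F$ in the free derivatives. Each $P_i$ then vanishes in $L$, and is the zero polynomial by Theorem \ref{thm:explicit}.

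\emph{Step 3.} Suppose that \eqref{system} holds with $r=2n-2$, and write $u_l=(u_{l,1},\dots,u_{l,r})$. If $\Phi$ is $\Phi_l$ or one of its partial derivatives, set
\[
\varphi_l(\Phi)=\delta\big(\Phi(u_l)\big)-\sum_{i=1}^r(\partial_i\Phi)(u_l)\,\delta u_{l,i}\in\Omega_F ,
\]
and let $\mathcal B_l$ be the span of these elements. For any vector field $X$, the chain rule gives
\begin{equation}\label{chain}
\nabla_X\varphi_l(\Phi)=\sum_{i=1}^r(Xu_{l,i})\,\varphi_l(\partial_i\Phi),
\end{equation}
so $\mathcal B_l$ is stable under $\nabla_X$. Applying $\delta$ to \eqref{system} and inverting the Jacobian shows that $\delta\rho\in\sum_l\mathcal B_l$. Among all expressions $\eta=\sum_l\eta_l$ with $\eta\in\mathcal A\setminus\{0\}$ and $\eta_l\in\mathcal B_l$, choose one with the fewest nonzero terms.

Let $\eta_l\neq0$. Suppose that some $X\notin EV+EW$ annihilates $u_{l,1},\dots,u_{l,r}$. By \eqref{chain}, $\eta_l$ lies in a finite-dimensional space that is stable under $\nabla_X$. It is therefore annihilated by an operator $\nabla_X^k+f_1\nabla_X^{k-1}+\dots+f_k$ with $f_i\in E$. By Lemma \ref{lem:order} this operator does not annihilate $\eta$, and so it produces an expression with fewer terms, which is impossible. Thus all the vector fields that annihilate $u_l$ lie in $EV+EW$. They form a space of dimension at least $2n-r=2$, so $V$ and $W$ are among them. Hence the entries of $u_l$ and all analytic functions of them belong to $C$, and $\eta_l\in E\,\delta C$. We conclude that $\eta\in E\,\delta C$, which contradicts Step 2.
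\end{proof}

The number $2n-2$ cannot be increased. By Jacobi's method, the distance of any analytic metric is given, near any pair of sufficiently close distinct points, by
\begin{equation}\label{jacobi}
\rho=S(y,c)-S(x,c),\qquad \partial_cS(x,c)=\partial_cS(y,c),
\end{equation}
where $S(x,c)$, $c\in\R^{n-1}$, is a complete integral of the eikonal equation. This is an implicit formula of arity $2n-1$.

\section{An elementary formula up to a universal factor}\label{sec:estimate}

We return to the Dirichlet metric \eqref{dirichlet}. In this section, $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$, which in particular does not depend on $n$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We make no attempt to optimize the constants. We write $|\cdot|$ for the Euclidean norm, and $\Delta$ for the difference between the values of a function at the two points under consideration.

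For $x\in M$, set
\[
p_i=x_i/t,\qquad v_i=t\,p_i(1-p_i),\qquad u_i=\log x_i,\qquad w_i=\log v_i,\qquad \tau=\log t .
\]
Let $N(x)=\sum_i\min(1,v_i)$, let $m_x(s)$ be the number of indices $i$ with $v_i>e^s$, and for $\lambda\geq0$ define
\begin{equation}\label{F}
F_x(\lambda)=\int_0^\lambda\sqrt{m_x(s)}\,ds+\bigg(\sum_{i=1}^n\log^2\Big(1+\lambda\sqrt{\min(1,v_i)}\Big)\bigg)^{1/2}.
\end{equation}
For two points $x,y\in M$, let
\[
H=\bigg(\sum_{i=1}^n\Big(\sqrt{p_i(x)}-\sqrt{p_i(y)}\Big)^2\bigg)^{1/2},\qquad
\mu=\log\Bigg(1+H\sqrt{\frac{\min(t(x),t(y))}{N(x)+N(y)}}\Bigg),
\]
and $\Lambda=|\Delta\tau|+\mu$. We will compare $\rho$ with
\begin{equation}\label{D}
D(x,y)=H+|\Delta w|+F_x(\Lambda)+F_y(\Lambda).
\end{equation}
The integral in \eqref{F} is a finite sum once the $v_i$ are sorted, so $D$ can be computed in $O(n\log n)$ operations. The formula reflects the shape of efficient paths. They lower the concentration $t$ until the mean $p$ is cheap to move, move it, and raise the concentration again. The term $F_x(\lambda)$ measures the cost of the descent.

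We will use that $F_x(\lambda)$ is nondecreasing, that $F_x(\lambda)/\lambda$ is nonincreasing, so that $F_x$ is subadditive, and that
\begin{equation}\label{Fbounds}
\min(\lambda,1)\sqrt{N(x)}\lesssim F_x(\lambda)\lesssim\lambda\sqrt{N(x)} .
\end{equation}
All three properties are immediate from \eqref{F}.

\subsection{Bounds on the metric}

Let $\theta_i=\log(p_i/(1-p_i))$, and introduce the quadratic forms
\[
S=\sum_i\frac{dp_i^2}{p_i}=\sum_ip_i(du_i-d\tau)^2,\qquad T=\sum_i(1-p_i)\,du_i^2,\qquad G_i=dw_i^2+v_i\,d\theta_i^2 .
\]
Since $d\tau=\sum_ip_i\,du_i$, the form $S$ is a variance, and
\begin{equation}\label{variance}
S=\sum_{i<j}p_ip_j(du_i-du_j)^2\le2\sum_ip_i(1-p_i)\,du_i^2\le 2T .
\end{equation}

\begin{proposition}\label{prop:metric}
We have $g\asymp tS+T$ and $S+\sum_iG_i\lesssim g$.
\end{proposition}

\begin{proof}
Recall that $\psi'(x)=\int_0^\infty e^{-xs}k(s)\,ds$ with $k(s)=\frac s2+\frac s2\coth\frac s2$. The function $k$ is convex, with $k(0)=1$, $k'(0)=1/2$ and $k'(\infty)=1$. Two integrations by parts give
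\[
\psi'(x)=\frac1x+\frac{h(x)}{x^2},\qquad h(x)=\frac12+\int_0^\infty e^{-xs}k''(s)\,ds\in\Big[\frac12,1\Big].
\]
By convexity, $0\le e^{-pz}-e^{-z}\le1-p$ for $z\geq0$ and $0\le p\le 1$. Hence $0\le h(x_i)-h(t)\le(1-p_i)/2$. Since $\sum_i du_i^2-d\tau^2=S+T$, we have
\[
g=tS+h(t)(S+T)+\sum_i\big(h(x_i)-h(t)\big)du_i^2 .
\]
Together with \eqref{variance}, this gives the first claim and $S\lesssim g$.

Next, $v_i\,d\theta_i^2=t\,dp_i^2/(p_i(1-p_i))$. For the indices with $p_i\le1/2$, we use $dw_i=du_i-dp_i/(1-p_i)$ to obtain $G_i\lesssim(1-p_i)\,du_i^2+(1+t)\,dp_i^2/p_i$, and the sum of these terms is $\lesssim g$. There is at most one index $k$ with $p_k>1/2$. For it, the Cauchy-Schwarz inequality gives $dp_k^2/p_k+dp_k^2/(1-p_k)\le S$, that is $v_k\,d\theta_k^2\le tS$. Finally $v_k=p_k\sum_{i\neq k}x_i$, so $|dw_k|\le2|dp_k|+\max_{i\ne k}|du_i|$ and $dw_k^2\lesssim S+T$.
\end{proof}

Since $S=4\sum_i (d\sqrt{p_i})^2$, it follows that for any two points
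\begin{equation}\label{lipschitz}
H+|\Delta w|\lesssim\rho .
\end{equation}
We also obtain two upper bounds. A variance is at most the mean square deviation from any value. So along any path, and for any auxiliary function $b$ on that path,
\begin{equation}\label{upper1}
g\lesssim T+\sum_ix_i(du_i-db)^2 .
\end{equation}
Moreover, if $\zeta_i=\sqrt{\max(x_i,1)}$, then \eqref{variance} shows that almost everywhere along any path
\begin{equation}\label{upper2}
g\lesssim\sum_i(1+x_i)(1-p_i)\,du_i^2\lesssim T+|d\zeta|^2 .
\end{equation}

\subsection{Changing the concentration}

\begin{lemma}\label{lem:lower}
If $\tau$ ranges over an interval of length $\lambda$ along a path of length $L$ that starts at $x$, then $F_x(\lambda)\lesssim L$.
\end{lemma}

\begin{proof}
Let $L_i$ be the length of the path for $G_i$. By Minkowski's inequality and Proposition \ref{prop:metric}, $\sum_iL_i^2\lesssim L^2$. From $d\tau=dw_i-(1-2p_i)\,d\theta_i$ we get
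\begin{equation}\label{dtau}
\min(1,v_i)\,d\tau^2\le2G_i,\qquad\text{and so}\qquad N\,d\tau^2\lesssim g .
\end{equation}
Along the path $v_i\geq e^{-L_i}v_i(x)$. Hence $\lambda\sqrt{\min(1,v_i(x))}\le\sqrt2\,L_ie^{L_i/2}\le e^{2L_i}-1$, and the second term of \eqref{F} is $\lesssim L$. The part of the integral in \eqref{F} over $s\le2$ is also $\lesssim L$, since it is at most $\min(\lambda,2)\sqrt{m_x(0)}\lesssim\log(1+\lambda)\sqrt{m_x(0)}$.

For $1\le s\le\lambda/2$, let $x^s$ be the first point of the path at which $|\tau-\tau(x)|=s$. By \eqref{dtau},
\[
\int_1^{\lambda/2}\sqrt{N(x^s)}\,ds\le\int\sqrt N\,|d\tau|\lesssim L .
\]
Suppose that $v_i(x)>e^{2s}$ and $v_i(x^s)<1$. Set $q_i=\sqrt{p_i(1-p_i)}$, so that $v_i=tq_i^2$ and $G_i\geq4t\,dq_i^2$. Between $x$ and $x^s$ we have $t\geq e^{-s}t(x)$, and therefore
\[
L_i\geq2\sqrt{e^{-s}t(x)}\,\big(q_i(x)-q_i(x^s)\big)\geq2(e^{s/2}-1).
\]
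The number of such indices is thus $\lesssim L^2e^{-s}$. Every other index counted by $m_x(2s)$ contributes $1$ to $N(x^s)$. Hence $\sqrt{m_x(2s)}\lesssim\sqrt{N(x^s)}+Le^{-s/2}$, and integrating over $1\le s\le\lambda/2$ completes the proof.
\end{proof}

By this lemma and \eqref{lipschitz}, $\tau$ and $w$ are bounded on metric balls. Since $v_i\le x_i\le t$, this gives another proof that $M$ is complete. The next lemma is a counterpart of the previous one.

\begin{lemma}\label{lem:descent}
Let $x\in M$ and $0\le\lambda\le\max(0,\log t(x))$. There exists $z\in M$ such that $\rho(x,z)\lesssim F_x(\lambda)$ and $\zeta(z)=\zeta(e^{-\lambda}x)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$. Let $I$ be the set of indices with $p_i(x)\le1/2$. For these, $x_i/2\le v_i(x)\le x_i$, and so
\[
\Theta:=\bigg(\sum_{i\in I}\log^2\Big(1+\lambda\sqrt{\min(1,x_i)}\Big)\bigg)^{1/2}\lesssim F_x(\lambda).
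\]
We construct a path together with a function $b$ that decreases from $0$ to $-\lambda$, and we say that a coordinate \emph{follows} $b$ when $du_i=db$. If there is an index $k\notin I$, its coordinate follows $b$ throughout. It then stays above $1/2$, so that $p_i\le2e^{u_i}$ along the path, and
\[
(1-p_k)\,du_k^2=\sum_{i\in I}p_i\,db^2\lesssim\sum_{i\in I}\big(du_i^2+e^{u_i}(du_i-db)^2\big).
\]
Whether or not $k$ exists, \eqref{upper1} gives
\begin{equation}\label{descent}
g\lesssim\sum_{i\in I}\big(du_i^2+e^{u_i}(du_i-db)^2\big).
\end{equation}
Call $i\in I$ small if its initial value satisfies $x_i\le1$, and large otherwise. If $m$ is the number of large indices, then $\sqrt m\log(1+\lambda)\le\Theta$.

First keep $b=0$, and divide each small coordinate by $1+\lambda^2x_i$, moving linearly in $u$. By \eqref{descent}, the length of this part is $\lesssim\Theta$. Then let $b=-s$ for $0\le s\le\lambda$. The small coordinates stay at rest. A large coordinate follows $b$ until it reaches the value $(1+\lambda)^{-2}$, if it does, and stays at rest afterwards. The contribution of the resting coordinates to the length is bounded by a constant times
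\[
\bigg(\sum_{i\text{ small}}\frac{\lambda^2x_i}{1+\lambda^2x_i}+\frac{m\lambda^2}{(1+\lambda)^2}\bigg)^{1/2}\lesssim\Theta .
\]
A large coordinate that is still moving at time $s$ satisfies $v_i(x)\geq x_i/2>e^{s-s_0}$, where $s_0=\log2+2\log(1+\lambda)$. The contribution of the moving coordinates is therefore bounded by a constant times
\[
\min(\lambda,s_0)\sqrt m+\int_0^\lambda\sqrt{m_x(s)}\,ds\lesssim F_x(\lambda).
\]
At the endpoint $z$, for each $i$, either $z_i=e^{-\lambda}x_i$ or both numbers are at most $1$.
\end{proof}

\subsection{Changing the mean}

\begin{lemma}\label{lem:crossing}
For any two points $z,z'\in M$, we have $\rho(z,z')\lesssim H+|\Delta w|+|\Delta\zeta|$.
\end{lemma}

\begin{proof}
We use two kinds of moves, whose lengths are estimated by \eqref{upper2}.
\begin{itemize}
\item[(a)] Any two points are joined by a straight line in the coordinates $u_i+\zeta_i$. Since $\zeta_i$ is a nondecreasing function of $u_i$, its length is $\lesssim|\Delta u|+|\Delta\zeta|$.
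\item[(b)] If two points differ only in the $k$th coordinate and $p_k\geq1/2$ at both, we move this coordinate alone. Then $T=dp_k^2/(p_k^2(1-p_k))$, and the length is $\lesssim|\Delta\sqrt{1-p_k}|+|\Delta\zeta_k|\le H+|\Delta\zeta_k|$.
\end{itemize}
Note also that if $p_i\le3/4$ at both $z$ and $z'$, then
\begin{equation}\label{uw}
|\Delta u_i|\le|\Delta w_i|+8|\Delta\sqrt{p_i}| .
\end{equation}
If this holds for all $i$, move (a) proves the lemma.

Suppose next that $p_k\geq1/2$ at both points for some $k$. By symmetry we may assume that $\sum_{i\neq k}z_i\le\sum_{i\ne k}z_i'$. Let $z''$ be obtained from $z$ by replacing $z_k$ with $z_k'$, so that $p_k(z'')\geq1/2$. By (a) and \eqref{uw}, $\rho(z',z'')$ satisfies the required bound. By (b), so does $\rho(z,z'')$, because \eqref{lipschitz} gives $H(z,z'')\lesssim H(z,z')+\rho(z',z'')$.

In the remaining case $H\geq\sqrt{3/4}-\sqrt{1/2}$, so additive constants are harmless. Suppose that $p_k(z)>1/2$ for some $k$, and let $r=\sum_{i\neq k}z_i$. Then $p_k(z')<1/2$, and we have $r/2\le v_k(z)\le r$ and $z_k'/2\le v_k(z')\le z_k'$. Thus $|\log(r/z_k')|\le|\Delta w_k|+\log2$. Using (b), replace $z_k$ with $\max(r,\min(z_k,z_k'))$. This value lies between $z_k$ and $z_k'$, so the cost is $\lesssim1+|\Delta\zeta_k|$ and $|\Delta\zeta_k|$ does not increase. It also lies between $r$ and $z_k'$, so the new difference in $u_k$ is at most $|\Delta w_k|+\log2$. If some coordinate of $p(z')$ exceeds $1/2$, its index is a different one, and we modify $z'$ in the same way. All other indices satisfy \eqref{uw}, and move (a) between the modified points completes the proof.
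\end{proof}

\subsection{The distance estimate}

\begin{theorem}\label{thm:estimate}
There is an absolute constant $C$ such that, for all $n\geq2$ and all $x,y\in(0,\infty)^n$,
\[
C^{-1}D(x,y)\le\rho(x,y)\le C\,D(x,y),
\]
where $D$ is given by \eqref{D}.
\end{theorem}

\begin{proof}
Write $F=F_x+F_y$, $N=N(x)+N(y)$ and $t_*=\min(t(x),t(y))$. By the definition of $\mu$,
\begin{equation}\label{mu}
\sqrt{t_*}\,H=(e^\mu-1)\sqrt N .
\end{equation}

For the lower bound, consider a path of length $L$ from $x$ to $y$, along which $\tau$ ranges over an interval of length $\lambda\geq|\Delta\tau|$. By \eqref{lipschitz} and Lemma \ref{lem:lower}, we have $H+|\Delta w|+F(\lambda)\lesssim L$. Since $F(\Lambda)\le F(\lambda)+F(\mu)$, it remains to bound $F(\mu)$ when $\lambda<\mu$. In that case $t\geq e^{-\mu}t_*$ along the path. From $g\gtrsim tS$, \eqref{mu} and \eqref{Fbounds} we obtain
\[
L\gtrsim e^{-\mu/2}\sqrt{t_*}\,H=2\sinh(\mu/2)\sqrt N\geq\mu\sqrt N\gtrsim F(\mu).
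\]

For the upper bound, let $\beta=\max(1,e^{-2\mu}t_*)$. Apply Lemma \ref{lem:descent} to $x$ with $\lambda=\max(0,\log(t(x)/\beta))\le2\Lambda$, and likewise to $y$. We obtain points $z$ and $z'$ with
\[
\rho(x,z)+\rho(y,z')\lesssim F(\Lambda).
\]
If $\beta=1$, all the coordinates of $\zeta(z)$ and $\zeta(z')$ are equal to $1$. If $\beta>1$, then $\zeta(z)=\zeta(\beta p(x))$ and $\zeta(z')=\zeta(\beta p(y))$, so by \eqref{mu} and \eqref{Fbounds}
\[
|\zeta(z)-\zeta(z')|\le\sqrt\beta\,H=(1-e^{-\mu})\sqrt N\lesssim F(\mu).
\]
By \eqref{lipschitz} and the triangle inequality, $H(z,z')+|w(z)-w(z')|\lesssim D(x,y)$. Lemma \ref{lem:crossing} now gives $\rho(z,z')\lesssim D(x,y)$, and the theorem follows.
\end{proof}

\section{The case of beta distributions}\label{sec:beta}

For $n=2$, Theorems \ref{thm:explicit} and \ref{thm:implicit} and Corollary \ref{cor:integrals} read as follows.

\begin{corollary}
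On no open set is the Fisher-Rao distance between beta distributions a superposition of analytic functions of three variables, or given by an implicit formula of arity two. Every local first integral of the geodesic flow that is rational in the momenta, with analytic coefficients, is constant on the unit cotangent bundle.
\end{corollary}

In particular, no change of parameters separates the variables in the eikonal equation. The presence of the trigamma function is not by itself the obstacle. The gamma distributions with shape $k$ and mean $e^m$ have the metric $(\psi'(k)-1/k)\,dk^2+k\,dm^2$, which admits the complete integral
\[
S=cm+\int\sqrt{\big(\psi'(k)-1/k\big)\big(1-c^2/k\big)}\,dk .
\]
For them, \eqref{jacobi} is an implicit formula of arity two on an open set. The distance of the beta family is thus strictly more complicated than that of the gamma family.

The approximate formula, on the other hand, can be put in a simpler form when $n=2$. Let $d_{\mathbb H}$ be the distance of the Poincar\'e upper half-plane, and set
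\[
\Xi(x_1,x_2)=\bigg(\log\frac{x_1}{x_2},\ 2\sqrt{\frac1{x_1}+\frac1{x_2}}\bigg).
\]

\begin{proposition}
For beta distributions, $\rho(x,y)\asymp H+d_{\mathbb H}(\Xi(x),\Xi(y))$. In particular, the manifold of beta distributions is quasi-isometric to the hyperbolic plane.
\end{proposition}

\begin{proof}
Here $w_1=w_2=w$, and with $\theta=\theta_1$ we have $\Xi=(\theta,2e^{-w/2})$. This is a diffeomorphism onto the half-plane, and $G_1=dw^2+e^wd\theta^2$ is four times the pullback of the Poincar\'e metric. We have $S=p_1p_2\,d\theta^2$ and $tS=e^wd\theta^2$. From $du_1=dw+p_1d\theta$ and $du_2=dw-p_2d\theta$ we get $T\lesssim dw^2+S$. Hence $g\asymp S+G_1$ by Proposition \ref{prop:metric}, which gives the lower bound. Along a hyperbolic geodesic $\theta$ is monotone, so its length for $S$ is $2|\Delta\arcsin\sqrt{p_1}|\le\pi H$. This gives the upper bound. The last claim follows from $H\le\sqrt2$.
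\end{proof}

\section*{Appendix}

For completeness we prove the version of H\"older's theorem \cite{holder} that gives assumption (A2). The argument is the classical one, based on the functional equation.

\begin{lemma}\label{lem:holder}
Let $a(s)=\psi'(s-c_1)+\dots+\psi'(s-c_p)$, with $p\geq1$. Then $a,a',a'',\dots$ are algebraically independent over $\C(s)$.
\end{lemma}

\begin{proof}
We have $a(s+1)-a(s)=R(s)$ with $R(s)=-\sum_i(s-c_i)^{-2}$. The ideal of relations among $a,\dots,a^{(k)}$ in $\C(s)[Y_0,\dots,Y_k]$ is therefore stable under the substitution
\[
\sigma:\quad s\mapsto s+1,\qquad Y_j\mapsto Y_j+R^{(j)}(s).
\]
Suppose that it is nonzero. Let $P$ be a monic element whose leading monomial is least in the graded lexicographic order, and let $e\geq1$ be its degree. The leading terms cancel in $\sigma P-P$, so $\sigma P=P$. The coefficients of the terms of degree $e$ are periodic rational functions, hence constants. Since $\sigma$ commutes with the $\partial/\partial Y_j$, a suitable partial derivative of $P$ of order $e-1$ is a $\sigma$-invariant polynomial $\sum_j\gamma_jY_j+Q(s)$, with constants $\gamma_j$ that are not all zero. Thus
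\[
\sum_j\gamma_jR^{(j)}(s)=Q(s)-Q(s+1).
\]
Let $j$ be the largest index with $\gamma_j\neq0$, and sum the coefficients of $(s-c)^{-j-2}$ over all poles $c$. The result is zero on the right-hand side and nonzero on the left-hand side, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atkinson} C. Atkinson and A. F. S. Mitchell. Rao's distance measure. \emph{Sankhy\=a Ser. A} 43 (1981), 345--365.

\bibitem{cencov} N. N. \v Cencov. \emph{Statistical Decision Rules and Optimal Inference}. American Mathematical Society, 1982.

\bibitem{choe} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. in Appl. Math.} 32 (2004), 88--187.

\bibitem{clarke} A. Clarke. Generic properties of geodesic flows on analytic hypersurfaces of Euclidean space. arXiv:1908.04662.

\bibitem{cortes} B. Cort\'es Oyarce and M. Petrache. Sectional curvature of the Fisher-Rao metric: Gaussian models, exponential families and Gaussian mixtures. arXiv:2612.04621.

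\bibitem{dawid} A. P. Dawid and S. L. Lauritzen. Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Ann. Statist.} 21 (1993), 1272--1317.

\bibitem{eisenbud} D. Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{holder} O. H\"older. Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. \emph{Math. Ann.} 28 (1887), 1--13.

\bibitem{klingenberg} W. Klingenberg and F. Takens. Generic properties of geodesic flows. \emph{Math. Ann.} 197 (1972), 323--334.

\bibitem{kolchin} E. R. Kolchin. \emph{Differential Algebra and Algebraic Groups}. Academic Press, 1973.

\bibitem{kruglikov} B. Kruglikov and V. S. Matveev. The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta. \emph{Nonlinearity} 29 (2016), 1755--1768.

\bibitem{geomstats} A. Le Brigant, J. Deschamps, A. Collas and N. Miolane. Parametric information geometry with the package Geomstats. arXiv:2211.11643.

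\bibitem{lpp} A. Le Brigant, S. C. Preston and S. Puechmorel. Fisher-Rao geometry of Dirichlet distributions. \emph{Differential Geom. Appl.} 74 (2021), 101702. arXiv:2005.05608.

\bibitem{miyamoto} H. K. Miyamoto, F. C. C. Meneghetti, J. Pinele and S. I. R. Costa. On closed-form expressions for the Fisher-Rao distance. arXiv:2304.14885.

\bibitem{nielsen} F. Nielsen. Approximation and bounding techniques for the Fisher-Rao distances between parametric statistical models. arXiv:2403.10089.

\bibitem{olkin} I. Olkin and H. Rubin. Multivariate beta distributions and independence properties of the Wishart distribution. \emph{Ann. Math. Statist.} 35 (1964), 261--269.

\bibitem{ostrowski} A. Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. \emph{Math. Z.} 8 (1920), 241--298. English translation: arXiv:2211.02088.

\bibitem{qi} F. Qi. Convexity of a ratio function involving polygamma functions and monotonicity of the sectional curvature of the Fisher-Rao manifold. arXiv:2609.10628.

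\bibitem{rao} C. R. Rao. Information and the accuracy attainable in the estimation of statistical parameters. \emph{Bull. Calcutta Math. Soc.} 37 (1945), 81--91.

\bibitem{reverter} F. Reverter and J. M. Oller. Computing the Rao distance for gamma distributions. \emph{J. Comput. Appl. Math.} 157 (2003), 155--167.

\bibitem{ziglin} S. L. Ziglin. Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I. \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

\end{thebibliography}

\end{document}
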